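\documentclass[12pt]{book}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\sloppy
\raggedbottom

\chapter*{THE JOINT INDEPENDENCE\\OF THE BITS OF $\Omega$}
\markright{The Joint Independence of the Bits of $\Omega$}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{}

In July 1994 Chaitin circulated a summary [1] of his two
information-theoretic incompleteness theorems. This paper strengthens
the second of them, which concerns the halting probability $\Omega$.
That theorem shows that almost all the bits of $\Omega$ are undecidable
one at a time. I show that they fall into a few families whose members
are undecidable jointly, and I determine how few.

The complexity $H(T)$ of a formal theory $T$ is the number of bits it
takes to program a fixed self-delimiting universal machine $U$ to list
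the theorems of $T$. Chaitin proved [1, 2] that a sound theory with
$H(T)=N$ decides at most $N+c'$ bits of $\Omega$, wherever they lie.
Such a theory might still prove that two undecided bits are equal, or
that one of three is a 0. Call a set of bits {\em free} if $T$ proves
no nontrivial relation among them, so that every assignment of values
to the whole set is consistent with $T$.

How much of $\Omega$ is free? My main theorem is that {\em apart from
at most $N+c$ exceptions, the bits of $\Omega$ can be divided into
$\lfloor\log_2(N+c)\rfloor+3$ free families.} A decided bit belongs to
no free family, so this contains Chaitin's theorem, with a bound of the
same form. The number of families is asymptotically optimal. If more
exceptions are allowed, {\em three} families suffice. The number of
exceptions is then at most $(N+c)/\log_2\varphi<1.4405(N+c)$, where
$\varphi$ is the golden ratio, and this coefficient cannot be lowered.
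I find the best coefficient for every larger number of families too.
With two families the exceptions are finite in number but have no
computable bound, and with one they can be infinite.

The families need not depend on the theory. A single division of the
bits into three families works for all sound theories, with
$2N+O(\log N)$ exceptions. Moreover, the sets of positions that every
sound theory leaves free, up to finitely many exceptions, are exactly
the subsets of Martin-L\"of random sets. Finally, I find the optimal
bound when freedom is required only of $k$ bits at a time. Chaitin's
theorem is the case $k=1$.

As far as I know, the bound $N+c'$ on single bits has remained the
general result of this kind. Later work evaluated the constant for
another machine [3], or built machines for which ZFC decides no bit, or
only an initial run of bits [4, 5]. Mutually independent sentences go
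back to Mostowski [6] and Kripke [7], who construct them by
diagonalization. The closest result that I know is in [8]: randomly
chosen incompressibility axioms are, with high probability, mutually
independent over Peano arithmetic. That result does not concern the
bits of $\Omega$.

The theorems below appear to be new, but the tools have a history.
Lemma 1 is Chaitin's argument in the measure form associated with
Ku\v{c}era [9]. Lemma 2 is Pajor's form [10] of the Sauer--Shelah
lemma. The coefficients come from Frankl's bound for $r$-wise
$t$-intersecting families [11], which could replace Lemma 3; see
[12, 13] for recent work on such families, including the use of random
partitions. Lemma 3 is a limiting case of a one-sided inequality of
Talagrand [14, \S2.3], and Lemma 4 follows his method of induction.
Theorem 4 uses Ku\v{c}era's effective zero-one law [15]. Subsets of
random sets are studied under the name ``sparse'' in [16].

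The improvement is in what the theorem asserts. I have not evaluated
$c$ for the LISP machines of [1], and I make no claim to lower the
numerical constants given there. For three families fixed in advance, I
do not know where between $1/\log_2\varphi$ and 2 the best coefficient
lies.

An appendix follows the references. It contains a table of the bounds,
an example, the definitions, the results, and the proofs, in that order.

\section*{References}

\begin{itemize}
\item[{[1]}] G. J. Chaitin, ``The limits of mathematics (extended
abstract),'' e-print, July 1994.
\item[{[2]}] G. J. Chaitin, ``Incompleteness theorems for random
reals,'' Adv. Appl. Math. 8 (1987), 119--146.
\item[{[3]}] G. J. Chaitin, {\it The Limits of Mathematics,} Springer,
1998.
\item[{[4]}] R. M. Solovay, ``A version of $\Omega$ for which ZFC
cannot predict a single bit,'' in {\it Finite Versus Infinite,}
Springer, 2000, 323--334.
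\item[{[5]}] C. S. Calude, ``Chaitin $\Omega$ numbers, Solovay
machines, and G\"odel incompleteness,'' Theoret. Comput. Sci. 284
(2002), 269--277.
\item[{[6]}] A. Mostowski, ``A generalization of the incompleteness
theorem,'' Fund. Math. 49 (1961), 205--232.
\item[{[7]}] S. A. Kripke, ``\,`Flexible' predicates of formal number
theory,'' Proc. Amer. Math. Soc. 13 (1962), 647--650.
\item[{[8]}] L. Bienvenu, A. Romashchenko, A. Shen, A. Taveneaux,
S. Vermeeren, ``The axiomatic power of Kolmogorov complexity,''
arXiv:1301.3392.
\item[{[9]}] A. Ku\v{c}era, ``Measure, $\Pi^0_1$-classes and complete
extensions of PA,'' Lecture Notes in Math. 1141 (1985), 245--259.
\item[{[10]}] A. Pajor, {\it Sous-espaces $\ell_1^n$ des espaces de
Banach,} Hermann, 1985.
\item[{[11]}] P. Frankl, ``The shifting technique in extremal set
theory,'' in {\it Surveys in Combinatorics 1987,} 81--110.
\item[{[12]}] T. Shimizu, N. Tokushige, ``A product inequality and its
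application to cross-intersecting families,'' arXiv:2609.33187.
\item[{[13]}] Y. Wu, L. Feng, ``Random partition for Tokushige's
$r$-wise intersecting conjecture,'' arXiv:2606.31075.
\item[{[14]}] M. Talagrand, ``Concentration of measure and
isoperimetric inequalities in product spaces,'' Publ. Math. IH\'ES 81
(1995), 73--205.
\item[{[15]}] L. Bienvenu, A. Day, M. Hoyrup, I. Mezhirov, A. Shen, ``A
constructive version of Birkhoff's ergodic theorem for Martin-L\"of
random points,'' arXiv:1007.5249.
\item[{[16]}] L. Bienvenu, P. G\'acs, M. Hoyrup, C. Rojas, A. Shen,
``Algorithmic tests and randomness with respect to a class of
measures,'' arXiv:1103.1529, \S5.4.
\item[{[17]}] R. Downey, D. Hirschfeldt, {\it Algorithmic Randomness
and Complexity,} Springer, 2010.
\end{itemize}

\newpage
\begin{center}
\begin{tabular}{||l|l|l||} \hline\hline
free families & exceptions that & exceptions that some \\
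              & always suffice  & $N$-bit theories force \\ \hline\hline
1 & & infinitely many \\ \hline
2 & finitely many & no computable bound \\ \hline
3 & $1.4405\,(N+c)$ & $1.4404\,N-O(\log N)$ \\ \hline
4 & $1.1375\,(N+c)$ & $1.1374\,N-O(\log N)$ \\ \hline
5 & $1.0563\,(N+c)$ & $1.0562\,N-O(\log N)$ \\ \hline
fixed $r\ge3$ & $\gamma_r(N+c)$ & $\gamma_rN-O(\log N)$ \\ \hline
$\lfloor\log(N+c)\rfloor+3$ & $N+c$ & $N-O(\log\log N)$ \\ \hline
3, same for all $T$ & $2N+O(\log N)$ & $1.4404\,N-O(\log N)$
\\ \hline\hline
\end{tabular}
\end{center}

\bigskip
\noindent{\Huge\bf EXAMPLE}
\bigskip

Every string of seven bits is within one place of exactly one of the
sixteen words of the Hamming code. So four bits name a word $w$ for
which this axiom is true:
\begin{center}
``The first seven bits of $\Omega$ differ from $w$ in at most one place.''
\end{center}
By itself the axiom decides no bit, so a count of decided bits does not
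detect it. Yet it relates every two of the seven bits, because they
cannot both differ from $w$. Three free families can hold only three of
them, and the other four must be exceptions.

\newpage
\noindent{\Huge\bf DEFINITIONS}

\begin{itemize}
\item
Logarithms are to base 2. Positions are positive integers, and
$[n]=\{1,\ldots,n\}$. A set of positions is identified with its
characteristic sequence, and $\mu$ is the fair-coin measure on
sequences. $\Omega_n$ denotes the first $n$ bits of $\Omega$.

\item
Fix a language with a sentence ``bit $i$ of $\Omega$ is 1'' for each
$i$. A {\em bit formula} is a Boolean combination of finitely many of
these sentences. Bit formulas are assumed to be effectively
recognizable.

\item
A {\em theory} $T$ is a recursively enumerable set of sentences closed
under logical consequence. It is {\em sound} if all its bit formulas
are true of $\Omega$.

\item
As in [1], $U$ receives its program one bit at a time, on request, with
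no end marker. $H(T)$ is the least length of a program that makes $U$
enumerate $T$. For a finite object $x$, $H(x)$ is the least length of a
program that makes $U$ output $x$ and halt.

\item
$P(T)$ is the closed set of sequences that satisfy all the bit formulas
in $T$. If $T$ is sound, then $\Omega\in P(T)$.

\item
A set $S$ of positions is {\em free} for $T$ if every assignment of
values to the bits in $S$ is consistent with $T$. By compactness, this
holds exactly when every assignment on $S$ extends to a member of
$P(T)$, and also exactly when every finite subset of $S$ is free.

\item
$d_T(S)$ is the least number of positions that must be removed from $S$
to leave a free set. $e_r(T)$ is the least number of positions that
must be set aside so that all the others can be divided into $r$ free
sets. Either number may be $\infty$.

\item
For $r\ge3$, let $\alpha_r$ be the root of $z^r-2z+1$ in $(1/2,1)$, and
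put
\[ \gamma_r=1/\log(1/\alpha_r). \]
The root exists and is unique, since the polynomial is strictly convex
for $z>0$, positive at $1/2$, and zero with positive slope at 1. Note
that $\alpha_3=1/\varphi$.

\item
A sequence is {\em ML-random} if it lies outside $\bigcap_kV_k$ for
every Martin-L\"of test, that is, for all uniformly effectively open
sets $V_k$ with $\mu(V_k)\le2^{-k}$. I use these standard facts [17].
The sequence $\Omega$ is ML-random. There is a universal test. A
nonnegative lower semicomputable function with finite integral is
finite at every ML-random sequence. Complementation and finite changes
preserve ML-randomness. An ML-random set has density $1/2$ and no
infinite recursively enumerable subset.
\end{itemize}

\newpage
\noindent{\Huge\bf RESULTS}

\bigskip\noindent
Unless stated otherwise, $T$ is any sound theory and $N=H(T)$. The
constant $c$ depends only on $U$ and the fixed language.

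\begin{itemize}
\item
{\bf Theorem 1.} For every $r\ge3$,
\[ e_r(T)\le\gamma_r(N+c). \]
If $2^{r-2}>N+c$, then $e_r(T)\le N+c$.

\item
{\bf Theorem 2.} Theorem 1 is sharp in the following senses.
\begin{itemize}
\item[(a)] Fix $r\ge3$. For every large $N$ there is a sound $T$ with
$H(T)\le N$ and $e_r(T)\ge\gamma_rN-O(\log N)$.
\item[(b)] There are sound $T$ with $N=H(T)$ arbitrarily large such
that, for all $r$,
\[ e_r(T)\ge N+\log N-O(\log\log N)-r. \]
So $N+O(1)$ exceptions require $\log N-O(\log\log N)$ families.
\item[(c)] For every large $j$ there is a sound $T$ with
$H(T)\le H(j)+O(1)$ and $e_2(T)>2j$. So no computable function of
$H(T)$ bounds $e_2(T)$.
\end{itemize}

\item
{\bf Theorem 3.} There is one partition $S_1,S_2,S_3$ of the positions
such that, for every sound $T$,
\[ d_T(S_1)+d_T(S_2)+d_T(S_3)\le2N+6\log(N+1)+O(1). \]
Almost every partition has this property. The $O(1)$ term depends on
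the partition but not on $T$.

\item
{\bf Theorem 4.} There is a sound theory $T_0$ such that the following
are equivalent for every set $S$ of positions.
\begin{itemize}
\item[(i)] $d_T(S)$ is finite for every sound $T$.
\item[(ii)] $d_{T_0}(S)$ is finite.
\item[(iii)] $S$ is a subset of an ML-random set.
\end{itemize}
Consequently $e_2(T)$ is always finite, while $e_1(T_0)=\infty$. A set
that is free for $T_0$ has upper density at most $1/2$ and has no
infinite recursively enumerable subset. In particular, the families in
Theorem 1 cannot in general be computable.

\item
{\bf Theorem 5.} Let $k\ge1$ and $\beta_k=-1/\log(1-2^{-k})$. After at
most $\beta_k(N+c)$ positions are set aside, every $k$ of the remaining
positions form a free set. For fixed $k$ and every large $N$, some
sound theory of complexity at most $N$ requires $\beta_kN-O(\log N)$
positions to be set aside. Here $\beta_1=1$ and $\beta_2=2.409\ldots$
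\end{itemize}

\noindent
The theories constructed for the lower bounds are generated by true bit
formulas. Adding the axioms of Peano arithmetic costs $O(1)$ bits and
creates no new free sets. So the lower bounds also hold among
extensions of arithmetic.

\newpage
\noindent{\Huge\bf PROOFS}

\bigskip\noindent
At any step of a run of $U$, let $q$ be the program bits read so far,
and let $Q$ be the set of sequences that satisfy the bit formulas
output so far. The set $Q$ depends on finitely many positions, and its
measure is a computable rational. If the run enumerates $T$, then the
sets $Q$ decrease to $P(T)$.

\head{Lemma 1.} {\it There is an integer $c\ge1$ such that
$\mu(P(T))\ge2^{-H(T)-c}$ for every sound $T$.}

\head{Proof.} Given $k$, simulate $U$ with all possible answers to its
requests for program bits. Stop a run at the first step, if any, at
which $\mu(Q)<2^{-|q|-k}$, and put this $Q$ into $V_k$. The strings $q$
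at which runs are stopped form a prefix-free set, and each contributes
one $Q$. By Kraft's inequality $\mu(V_k)\le2^{-k}$. Thus the $V_k$ form
a test, and $\Omega\notin V_c$ for some $c\ge1$.

Suppose that $p$ enumerates a sound $T$ with $\mu(P(T))<2^{-|p|-c}$.
Since $|q|\le|p|$ throughout the run on $p$, this run is stopped in the
construction of $V_c$. Then $\Omega\in P(T)\subseteq Q\subseteq V_c$, a
contradiction. $\Box$

\head{Lemma 2.} {\it For every $n$, at least $2^n\mu(P(T))$ subsets of
$[n]$ are free for $T$. Hence the class of all free sets has measure at
least $\mu(P(T))$.}

\head{Proof.} Say that $A\subseteq\{0,1\}^n$ shatters $S\subseteq[n]$
if every assignment on $S$ extends to a member of $A$. By induction on
$n$, $A$ shatters at least $|A|$ sets. This is clear for $n=0$. For
$n>0$ let $A_b=\{y:yb\in A\}$. Then $A$ shatters every set shattered by
$A_0\cup A_1$. It also shatters $S\cup\{n\}$ for every $S$ shattered by
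$A_0\cap A_1$. These sets are all distinct, and there are at least
$|A_0\cup A_1|+|A_0\cap A_1|=|A|$ of them.

Now let $A$ be the set of $n$-bit prefixes of members of $P(T)$. It has
at least $2^n\mu(P(T))$ elements, and the sets it shatters are free.
The last assertion follows because $S$ is free exactly when every
$S\cap[n]$ is. $\Box$

\medskip
To pass from finite to infinite sets I use the following observation:
\begin{equation}
d_T(S\cap[n])\ \mbox{ increases to }\ d_T(S). \tag{1}
\end{equation}
The sequence is clearly nondecreasing and at most $d_T(S)$. Suppose
that it is bounded by an integer $b$. Choose sets $E_n$ of size at most
$b$ with $(S\cap[n])\setminus E_n$ free, and let $E$ be the pointwise
limit of a subsequence. Then $|E|\le b$. Each finite subset of
$S\setminus E$ lies in some $(S\cap[n])\setminus E_n$, so
$S\setminus E$ is free. This proves (1).

A {\em down-set} on $[n]$ is a nonempty family $\F$ of subsets of $[n]$
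that is closed under taking subsets. Its density is
$\delta(\F)=|\F|/2^n$. Let $d(S,\F)$ be the least number of removals
that turn $S$ into a member of $\F$. By Lemma 2, the free subsets of
$[n]$ for a sound $T$ form a down-set of density at least $\mu(P(T))$.

The next two lemmas split a down-set at its last position. Put
\[ \F_0=\{B\subseteq[n-1]:B\in\F\},\qquad
   \F_1=\{B\subseteq[n-1]:B\cup\{n\}\in\F\}. \]
Then $\F_1\subseteq\F_0$. Write $x>0$ and $vx$ for the densities of
$\F_0$ and $\F_1$, so that $0\le v\le1$ and $\delta(\F)=x(1+v)/2$. With
$S'=S\cap[n-1]$,
\begin{equation}
d(S,\F)\le
\begin{cases}
d(S',\F_0)&\mbox{if }n\notin S,\\
\min\{1+d(S',\F_0),\ d(S',\F_1)\}&\mbox{if }n\in S.
\end{cases} \tag{2}
\end{equation}
If $v=0$, the term involving $\F_1$ is omitted, and below $1/v$ is read
as $\infty$.

From now on, for a given $r\ge3$, let $u=\alpha_r^r$. The equation for
$\alpha_r$ says that
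\[ u^{1/r}=\frac{1+u}{2},\qquad
   \frac1{\gamma_r}=\frac1r\log\frac1u=\log\frac2{1+u}. \]

\head{Lemma 3.} {\it Let $\F$ be a down-set on $[n]$ and let $r\ge3$.
If $S$ contains each position independently with probability $1/r$,
then}
\[ \E\,d(S,\F)\le\frac{\gamma_r}{r}\log\frac1{\delta(\F)}. \]

\head{Proof.} Let $L=\log(1/u)=r/\gamma_r$. For $0\le v\le1$,
\begin{equation}
\frac1r\min\Big\{L,\ \log\frac1v\Big\}\le\log\frac2{1+v}. \tag{3}
\end{equation}
For $v\le u$ the left side is $\log(2/(1+u))$, so (3) holds. For
$v\ge u$, (3) says that $v^{1/r}-(1+v)/2\ge0$. This function of $v$ is
concave and vanishes at $u$ and at 1, so (3) holds again.

Now use induction on $n$. For $n=0$ both sides of the lemma are zero.
For $n>0$, condition on whether $n\in S$ and apply the induction
hypothesis to each term of (2). With (3), this gives
\[ L\cdot\E\,d(S,\F)
 \le\log\frac1x+\frac1r\min\Big\{L,\ \log\frac1v\Big\}
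 \le\log\frac2{x(1+v)}=\log\frac1{\delta(\F)}.\quad\Box \]

\head{Proof of Theorem 1.} Color the positions independently and
uniformly with $r$ colors, and let $S_1,\ldots,S_r$ be the color
classes. By Lemmas 1, 2 and 3,
\[ \E\sum_{i=1}^r d_T(S_i\cap[n])\le\gamma_r(N+c)
   \quad\mbox{for every }n. \]
By (1) and monotone convergence, the same bound holds for
$\E\sum_id_T(S_i)$. Some coloring does at least as well as the average,
and this proves the first assertion.

For the second, note that $(1+2^{1-r})^r<2$. Indeed, the left side is
$125/64$ for $r=3$ and at most $e^{1/2}$ for $r\ge4$. So at
$z=(1+2^{1-r})/2$ we have $z^r<2^{1-r}=2z-1$. Therefore $\alpha_r<z$,
and $u=2\alpha_r-1<2^{1-r}$. It follows that
\[ 1/\gamma_r=1-\log(1+u)>1-2u>1-2^{2-r}. \]
Put $M=N+c$. If $2^{r-2}\ge M+1$, then $1/\gamma_r>M/(M+1)$, so
$e_r(T)\le\gamma_rM<M+1$. Since $e_r(T)$ is an integer, it is at most
$M$. $\Box$

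\head{Lemma 4.} {\it Let $\F^1,\F^2,\F^3$ be down-sets on $[n]$. Color
$[n]$ uniformly at random with three colors, let $S_1,S_2,S_3$ be the
classes, and put $t=\sum_i d(S_i,\F^i)$. Then}
\[ \E\,2^{t/2}\le
   \big(\delta(\F^1)\,\delta(\F^2)\,\delta(\F^3)\big)^{-1/3}. \]

\head{Proof.} Use induction on $n$, the case $n=0$ being trivial. Split
each $\F^i$ as above, with parameters $x_i$ and $v_i$, and put
$a_i=\min\{\sqrt2,\ v_i^{-1/3}\}$. Given that position $n$ has color
$i$, (2) and the induction hypothesis bound the expectation by
$a_i(x_1x_2x_3)^{-1/3}$. So it suffices to show that
\begin{equation}
\frac{a_1+a_2+a_3}{3}\le\prod_{i=1}^3\Big(\frac2{1+v_i}\Big)^{1/3}.
\tag{4}
\end{equation}
The function
\[ (2+a)^3(1+a^{-3})=(2+a)^3+(1+2/a)^3 \]
is convex for $a>0$. Its value is 54 at $a=1$ and $27+19\sqrt2<54$ at
$a=\sqrt2$, so it is at most 54 between these points. Since
$1\le a_i\le\sqrt2$ and $v_i\le a_i^{-3}$, we obtain
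\[ \Big(\frac2{1+v_i}\Big)^{1/3}
   \ge\Big(\frac2{1+a_i^{-3}}\Big)^{1/3}\ge1+\frac{a_i-1}{3}. \]
Multiplying these three inequalities and dropping the nonnegative cross
terms gives (4). $\Box$

\head{Lemma 5.} {\it Let $A\subseteq\{0,1\}^m$, with $m\ge2$, have
density $\varepsilon>0$. There is a sound theory $T$ with
\[ H(T)\le H(A)+\log(1/\varepsilon)+O(\log m) \]
such that every free subset of $[m]$ is shattered by $A$.}

\head{Proof.} Choose $\lceil m/\varepsilon\rceil$ strings $w$ of length
$m$ independently at random. A given string lies in none of the
translates $A\oplus w$ with probability at most $e^{-m}<2^{-m}$. So
some list of this many translates covers $\{0,1\}^m$, and the first
such list can be computed from $A$. Let $T$ be generated by the bit
formula $\Omega_m\in A\oplus w$, for a $w$ on the list that makes it
true. To enumerate $T$ it is enough to know $A$ and the index of $w$.
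The index has $\log(m/\varepsilon)+O(1)$ bits, and its length is
computable from $A$. A free subset of $[m]$ is shattered by
$A\oplus w$, and hence by $A$. $\Box$

\head{Proof of Theorem 2.} (a) Put $\rho=u/(1+u)<1/2$, and let $h$ be
the binary entropy function. Then $h(\rho)=\log(1+u)-\rho\log u$, so
\[ 1-h(\rho)=\log\frac2{1+u}+\rho\log u=\frac{1-r\rho}{\gamma_r}. \]
In particular $1-r\rho>0$. Let $A$ consist of the $m$-bit strings with
at most $\rho m$ ones. Then $H(A)=O(\log m)$. By Stirling's formula,
$A$ has density at least $2^{-m(1-h(\rho))-O(\log m)}$. Lemma 5 gives a
sound $T$ with
\[ H(T)\le m(1-r\rho)/\gamma_r+O(\log m). \]
A set shattered by $A$ can be filled with ones, so it has at most
$\rho m$ elements. Hence $e_r(T)\ge m(1-r\rho)$. Take
$m=\lfloor(\gamma_rN-C\log N)/(1-r\rho)\rfloor$ with $C$ a sufficiently
large constant.

(b) Let $m=2^\ell-1$. The balls of radius 1 about the $2^{m-\ell}$
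words of the Hamming code cover $\{0,1\}^m$. Let $T$ assert that
$\Omega_m$ lies in the ball that does contain it. Giving $\ell$ and the
index of the codeword shows that $N\le m-\ell+O(\log\ell)$. The ball
has density $2^{\ell-m}$, so Lemma 1 gives $N+c\ge m-\ell$. Thus $N$ is
unbounded and $\ell=\log N+O(1)$. A free set contains at most one
position in $[m]$, so
\[ e_r(T)\ge m-r\ge N+\ell-O(\log\ell)-r. \]

(c) Let $m=j^6$. No value of the number of ones in a random $m$-bit
string has probability more than $1/\sqrt m$. So this number is within
$j$ of $m/2$ with probability at most $(2j+1)/j^3$. These probabilities
have a finite sum over $j$. The sum of the indicators of the
corresponding events is lower semicomputable and integrable, and is
therefore finite at $\Omega$.

So for every large $j$, one of the digits 0 and 1 occurs fewer than
$m/2-j$ times in $\Omega_m$. Let $T$ assert this of the correct digit.
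Then $H(T)\le H(j)+O(1)$. A free subset of $[m]$ can be filled with
that digit, so it has fewer than $m/2-j$ elements. Hence $e_2(T)>2j$.

Finally, let $g$ be a computable function, which we may take to be
increasing, and put $j=g(n)$. For large $n$ we have
$H(T)=O(\log n)\le n$, and so $e_2(T)>g(H(T))$. $\Box$

\head{Proof of Theorem 3.} Put $w_T=2^{-H(T)}(H(T)+1)^{-3}$. I first
show that
\begin{equation}
\sum_{T\ {\rm sound}}\frac{w_T}{\mu(P(T))}<\infty. \tag{5}
\end{equation}
For a string $p$ and an integer $0\le j\le|p|+c$, let $Q_{p,j}$ be the
first set $Q$ of measure at most $2^{-j}$ in the run of $U$ on $p$. Let
it be empty if no such set appears. The function
\[ f=\sum_p\ \sum_{j=0}^{|p|+c}
   2^{j-|p|}(|p|+1)^{-3}\,{\bf 1}_{Q_{p,j}} \]
is lower semicomputable. Its integral is at most
$\sum_{n\ge0}(n+c+1)(n+1)^{-3}$, which is finite. Hence
$f(\Omega)<\infty$.

Let $p$ be a shortest program for a sound $T$. Choose $j$ with
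$2^{-j-1}\le\mu(P(T))<2^{-j}$, or $j=0$ if $\mu(P(T))=1$. Then
$j\le|p|+c$ by Lemma 1, and $\Omega\in P(T)\subseteq Q_{p,j}$. So the
pair $(p,j)$ contributes at least $w_T/(2\mu(P(T)))$ to $f(\Omega)$.
Different theories have different programs, and (5) follows.

Now color all the positions uniformly at random with three colors, and
put $t_T=\sum_i d_T(S_i)$. Apply Lemma 4 with all three down-sets equal
to the family of free subsets of $[n]$, and let $n\to\infty$. By Lemma
2, (1) and monotone convergence,
\[ \E\,2^{t_T/2}\le1/\mu(P(T)). \]
By (5), the sum $K=\sum_{T\ {\rm sound}}w_T2^{t_T/2}$ has finite
expectation, so it is finite for almost every coloring. For such a
coloring each term is at most $K$. That is,
\[ t_T\le2N+6\log(N+1)+2\log K \]
for every sound $T$. $\Box$

\head{Proof of Theorem 4.} Let $W$ be a level of a universal test that
does not contain $\Omega$, and enumerate strings $\sigma$ whose
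extensions make up $W$. Let $T_0$ be generated by the bit formulas
``$\Omega$ does not begin with $\sigma$.'' Then $T_0$ is sound, and
every member of $P(T_0)$ is ML-random. Clearly (i) implies (ii).

Assume (ii), and let $E$ be a finite set with $S\setminus E$ free for
$T_0$. The assignment of 1 to every position in $S\setminus E$ extends
to some $X\in P(T_0)$. Then $X\cup E$ is an ML-random set containing
$S$. This proves (iii).

Assume (iii), say $S\subseteq R$ with $R$ ML-random, and let $T$ be
sound. A set fails to be free exactly when $T$ refutes an assignment on
some finite part of it. So the sets that are not free form an
effectively open class. By Lemmas 1 and 2 its measure is less than 1.
The effective zero-one law [15, Theorem 2] states that every ML-random
sequence can be moved outside any effectively open class of measure
less than 1 by changing finitely many bits. So some $R'$ that differs
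finitely from $R$ is free. Then $S\cap R'$ is free and $S\setminus R'$
is finite. This proves (i).

The positions where $\Omega$ has a 1 satisfy (iii), and so do the
positions where it has a 0. Hence $e_2(T)$ is finite. The remaining
assertions follow from (iii), since an ML-random set has density $1/2$
and no infinite recursively enumerable subset. $\Box$

\head{Proof of Theorem 5.} I begin with an elementary claim. Let $\G$
be a family of subsets of a finite set, each of size at most $k$.
Suppose that no set of fewer than $\tau$ points meets all of them. Then
a uniformly random subset $S$ contains no member of $\G$ with
probability at most $(1-2^{-k})^\tau$.

Use induction on $\tau$, the case $\tau=0$ being trivial. If
$\tau\ge1$, then $\G$ has a member. Inspect its points one by one until
a point outside $S$ is found. With probability at least $2^{-k}$ none
is found, and then $S$ contains this member. Otherwise, let $y$ be the
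point found and let $Y\subseteq S$ be the points inspected before it.
Put
\[ \G'=\{B\setminus Y:B\in\G,\ y\notin B\}. \]
Adding $y$ to a set that meets all members of $\G'$ gives a set that
meets all members of $\G$. So no set of fewer than $\tau-1$ points
meets all members of $\G'$. The uninspected part of $S$ is still
uniform, and if it contains a member of $\G'$, then $S$ contains a
member of $\G$. The induction hypothesis now gives the claim.

Apply the claim to the subsets of $[n]$ of size at most $k$ that are
not free. A free set contains none of them. So by Lemmas 1 and 2, the
least size $\tau$ of a set $E_n$ meeting them all satisfies
\[ (1-2^{-k})^\tau\ge2^{-N-c},
   \qquad\mbox{that is,}\qquad\tau\le\beta_k(N+c). \]
Let $E$ be the pointwise limit of a subsequence of the $E_n$. It obeys
the same size bound, and it meets every set of at most $k$ positions
that is not free. This proves the upper bound.

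For the lower bound, divide $[kj]$ into $j$ blocks of length $k$. Let
$A$ consist of the strings in which no block is all ones. Its density
is $(1-2^{-k})^j$, and $H(A)=O(\log j)$. Lemma 5 gives a sound $T$ with
$H(T)\le j/\beta_k+O(\log j)$ for which no block is free. At least one
position from each block must therefore be set aside. Take
$j=\lfloor\beta_kN-C\log N\rfloor$ with $C$ a sufficiently large
constant. $\Box$

\end{document}
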